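\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Hyperelliptic curves with isomorphic Jacobians]{Hyperelliptic curves of large genus with isomorphic Jacobians}
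\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pairs of non-isomorphic complex hyperelliptic curves of arbitrarily large genus whose Jacobians are isomorphic as unpolarised abelian varieties. Such pairs exist in genus $2m$ whenever $m$ is odd and $2$ or $-2$ is a square modulo $m$. The two curves are quotients of one dihedral covering of $\PP^1$, and the isomorphism is lifted from genus 2 by means of cyclotomic units. In each of these genera we give an explicit pair, conjugate over $\QQ(\sqrt3)$, as well as two-dimensional families of pairs.
\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem a smooth curve can be recovered from its principally polarised Jacobian. Humbert noticed that in genus 2 the polarisation cannot be dropped from this statement, and Hayashida and Nishi showed that arbitrarily many genus 2 curves can share one abelian surface (see \cite{HN} and the historical account in \cite{H1}). Further examples in genus 2 and 3 are due to Lange \cite{L}, Howe \cite{H1,H2} and Abdellatif \cite{A}, and in genus 4 to Ciliberto and van der Geer \cite{CG}. Prasad \cite{P} obtained examples of arbitrarily large genus, as coverings of degree 203 with monodromy group $\mathrm{PSL}_2(\FF_{29})$.

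It is natural to ask whether the same can happen for two \emph{hyperelliptic} curves of large genus. In this setting it is already difficult to find isogenous Jacobians. Smith \cite{S} constructed families of such pairs in several genera, and Mestre \cite{M2} found, for every $g$, a $(g+1)$-dimensional family of pairs whose Jacobians are related by an isogeny with kernel $(\ZZ/2\ZZ)^g$. To our knowledge, no two distinct hyperelliptic curves of genus greater than 3 with isomorphic Jacobians were known in characteristic zero.

The purpose of this paper is to show that such curves exist in infinitely many genera. We call a positive integer $m$ \emph{admissible} if it is odd and $2$ or $-2$ is a square modulo $m$. Equivalently, the prime factors of $m$ are either all congruent to $\pm1$, or all congruent to $1$ or $3$, modulo 8. Let $T_n$ be the polynomial with $T_n(z+z^{-1})=z^n+z^{-n}$. Let $\cS_g\subset\cM_g$ be the set of hyperelliptic curves whose Jacobian is isomorphic, as an unpolarised abelian variety, to the Jacobian of a different hyperelliptic curve. Theorems \ref{thm:explicit} and \ref{thm:families} combine into our main result.

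\begin{thm}\label{thm:main}
Let $m$ be admissible. The hyperelliptic curves
\[
X_\pm:\quad y^2=(x+2)\Big(\big(T_{2m}(x)\mp2\sqrt3\,\big)^2-4\Big)
\]
have genus $2m$ and are not isomorphic over $\CC$, but $JX_+\simeq JX_-$ as unpolarised complex abelian varieties. Moreover, $\cS_{2m}$ contains two-dimensional algebraic families, and its Zariski closure has dimension at least 3.
\end{thm}

This covers the genera $6,14,18,22,34,38,46,54,\ldots$, and in particular twice any odd prime which is not congruent to 5 modulo 8. We do not know whether $\cS_g$ is non-empty for every $g\geq2$.

The proof goes as follows. A dihedral group of order $8m$ has two conjugacy classes of Klein four-subgroups. If it acts on a curve in such a way that both Klein quotients are rational, we get two hyperelliptic curves $X,X'$ and maps of degree $m$ onto two smaller curves $C,C'$. The Prym varieties of these maps are always isomorphic, while $JC$ and $JC'$ are related by an isogeny $\varphi$, which in genus 2 is a Richelot isogeny. We choose $C$ so that $JC$ and $JC'$ are isomorphic as well. The two isomorphisms then have to agree on the $m$-torsion along which the Jacobian of the small curve is glued to the Prym variety. A cyclotomic unit acting on the Prym variety corrects any scalar discrepancy, and what remains is a congruence modulo $m$ on an abelian surface.

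Several ingredients have appeared before. Quotients of dihedral coverings were used to produce Jacobians with real multiplication by Mestre \cite{M1}, by Tautz, Top and Verberkmoes \cite{TTV} and by Ellenberg \cite{E}, and the isogeny $\varphi$ is the one of \cite{M2}. The genus 2 curve underlying our explicit example belongs to a family studied by Howe \cite[Section 3]{H2}. Our use of cyclotomic units is the device by which one shows that Swan modules of cyclic groups are free \cite{Sw}.

The paper is organised in the following way. Section \ref{sec:prelim} gathers the facts we need about coverings and about genus 2 curves. In Section \ref{sec:lift} we introduce dihedral coverings and prove Theorem \ref{thm:lift}, which lifts an isomorphism from $JC$ to $JX$. We apply it in two cases, according to whether the quotient by the centre of the group is rational or elliptic. The rational case, in Section \ref{sec:rational}, gives the curves $X_\pm$. The elliptic case, in Section \ref{sec:elliptic}, gives the families.

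\section{Preliminaries}\label{sec:prelim}

Curves are smooth, connected and projective over $\CC$, and an affine equation stands for its smooth projective model. Isomorphisms of abelian varieties are not required to respect polarisations. If $f$ is a homomorphism between Jacobians, then $f^\dagger$ denotes its dual with respect to the canonical principal polarisations. An automorphism $g$ of a curve acts on the Jacobian by push-forward, and $g^\dagger=g^{-1}$.

\subsection{Coverings and Prym varieties}
For a covering $\pi:X\to C$ of degree $m$ we have $(\pi^*)^\dagger=\Nm_\pi$ and $\Nm_\pi\pi^*=m$. Its Prym variety is $P=(\ker\Nm_\pi)^0$.

\begin{lem}\label{lem:prym}
The map $JC\times P\to JX$, $(x,y)\mapsto\pi^*x+y$, is an isogeny whose kernel is killed by $m$.
\end{lem}
\begin{proof}
If $\pi^*x+y=0$, then applying $\Nm_\pi$ gives $mx=0$, and hence $my=0$. The two varieties have the same dimension.
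\end{proof}

If an involution $s$ of a curve $Y$ has a fixed point, then the pull-back $J(Y/s)\to JY$ is injective \cite[Proposition 11.4.3]{BL}. Its image is $\Fix(s)^0$, and we identify $J(Y/s)$ with this subvariety. For a Klein four-group $V=\{1,\alpha_1,\alpha_2,\alpha_3\}\subset\Aut(Y)$ one has the genus formula (see \cite{KR})
\begin{equation}\label{eq:klein}
g(Y)+2g(Y/V)=g(Y/\alpha_1)+g(Y/\alpha_2)+g(Y/\alpha_3).
\end{equation}

\subsection{Curves of genus 2}
Let $C$ be a curve of genus 2. We recall the classical description of the Klein subgroups of $JC[2]$ which are isotropic for the Weil pairing; see for instance \cite[Theorem 4.5]{BO}.

\begin{lem}\label{lem:pairs}
Isotropic Klein subgroups of $JC[2]$ correspond bijectively to partitions of the Weierstrass points into three pairs $\{W_k,W_k'\}$, the non-zero elements of the subgroup being the classes $W_k-W_k'$. In particular, each non-zero element of $JC[2]$ lies in exactly three of these subgroups.
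\end{lem}

One such subgroup is singled out when $C$ is bielliptic. The next lemma is also well known (cf. \cite[Section 3.2]{HLP}).

\begin{lem}\label{lem:biell}
Suppose that $C\to\PP^1$ is branched at three pairs $\{x_k,x_k^{-1}\}$, with Weierstrass points $W_k,W_k'$ above them. Put $z_k=x_k+x_k^{-1}\in\PP^1$, and let $E^\pm$ be the double covering of $\PP^1$ branched at $z_1,z_2,z_3,\pm2$. Then there are double coverings $\pi_\pm:C\to E^\pm$ with the following properties.
\begin{enumerate}
\item If $\{k,l,n\}=\{1,2,3\}$, then both $\pi_+^*$ and $\pi_-^*$ map the 2-torsion class $(z_l)-(z_n)$ to $W_k-W_k'$.
\item The map $\pi_+^*+\pi_-^*:E^+\times E^-\to JC$ pulls back the principal polarisation to twice the product polarisation. Its kernel is the graph of the isomorphism $E^+[2]\to E^-[2]$ which matches the classes $(z_l)-(z_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
The normalised fibre product of $E^+$ and $E^-$ is a Klein covering of the $z$-line. Its third intermediate curve is branched at $\pm2$, so it is the $x$-line, where $z=x+x^{-1}$. Over this line the fibre product is branched at the points $x_k^{\pm1}$, hence it equals $C$. The class $(z_l)-(z_n)$ pulls back to $W_l+W_l'-W_n-W_n'$, which is $W_k-W_k'$ by Lemma \ref{lem:pairs}. The images of $\pi_\pm^*$ lie in opposite eigenspaces of an involution of $C$, so they are orthogonal. This gives the claim about the polarisations. Thus the kernel has order 4, and by (1) it contains the graph.
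\end{proof}

Finally, let $d$ be a positive integer which is not a square. The principally polarised abelian surfaces admitting a primitive embedding of $\ZZ[\sqrt d]$ into their ring of endomorphisms, with $\sqrt d^{\,\dagger}=\sqrt d$, form the Humbert surface $H_{4d}\subset\cA_2$. The $H_{4d}$ are pairwise distinct irreducible algebraic surfaces, and each of them is the image of a Hilbert modular surface \cite[Chapter IX]{G}. We regard $\cM_2$ as an open subset of $\cA_2$.

\section{Dihedral coverings: Lifting isomorphisms}\label{sec:lift}

From now on $m$ is an odd positive integer. Let
\[
G_m=\langle\rho,s\ :\ \rho^{4m}=s^2=1,\ s\rho s=\rho^{-1}\rangle,
\qquad j=\rho^m,\quad \iota=j^2,\quad \xi=\rho^4.
\]
Then $\langle\rho\rangle=\langle j\rangle\times\langle\xi\rangle$, with factors of order $4$ and $m$, and $\iota$ is central. We identify $G_m/\langle\xi\rangle$ with $G_1=\langle j,s\rangle$. The elements $s$ and $js$ represent the two conjugacy classes of non-central involutions.

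\begin{defn}
A \emph{dihedral covering of level $m$} is a curve $Y$ with a faithful action of $G_m$ such that the quotients of $Y$ by the Klein subgroups $\langle\iota,s\rangle$ and $\langle\iota,js\rangle$ are rational.
\end{defn}

Given such a curve, $Y_0=Y/\xi$ is a dihedral covering of level 1. We put
\[
X=Y/s,\qquad X'=Y/js,\qquad C=Y_0/s,\qquad C'=Y_0/js,
\]
and we always assume $g(C)\geq1$. In the following commutative diagram the horizontal maps have degree 2 and the vertical ones have degree $m$.
\begin{equation}\label{diag:tower}
\xymatrix@R=.9cm@C=1.4cm{
X\ar[d]_{\pi} & Y\ar[l]_{p}\ar[r]^{p'}\ar[d]^{q} & X'\ar[d]^{\pi'}\\
C & Y_0\ar[l]\ar[r] & C'
}
\end{equation}
We denote by $P$ and $P'$ the Prym varieties of $\pi$ and $\pi'$.

\begin{lem}\label{lem:basic}
The involutions $s$ and $js$ have fixed points on $Y$, so that $JX=\Fix(s)^0$ and $JX'=\Fix(js)^0$ inside $JY$. The involution $\iota$ acts as $-1$ on both subvarieties, and
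\[
g(X)=g(X')=\tfrac12\big(g(Y)-g(Y/\iota)\big).
\]
If this genus is at least 2, then $X$ and $X'$ are hyperelliptic.
\end{lem}
\begin{proof}
The double covering $Y/\iota\to Y/\langle\iota,s\rangle=\PP^1$ is ramified, so $s$ or $\iota s$ has a fixed point on $Y$. Since $\iota s=jsj^{-1}$, both of them do, and $Y/\iota s\simeq X$. The genus is now given by \eqref{eq:klein}. The other statements hold because $X/\iota$ is rational. The same argument applies to $js$.
\end{proof}

We write $a\mapsto\bar a$ for the involution of the group ring $\ZZ[\langle\rho\rangle]$ which sends $\rho$ to $\rho^{-1}$. Thus $sa=\bar as$, and $a^\dagger=\bar a$ on $JY$.

\begin{lem}\label{lem:inter}
Let $a\in\ZZ[\langle\rho\rangle]$ satisfy $j\bar a=a$. Then $a(JX)\subset JX'$ and $\bar a(JX')\subset JX$, and the restrictions $a:JX\to JX'$ and $\bar a:JX'\to JX$ are dual to each other.
\end{lem}
\begin{proof}
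If $sx=x$, then $js(ax)=j\bar ax=ax$. If $jsy=y$, then $s(\bar ay)=asy=aj^{-1}y=\bar ay$. The two inclusions follow by connectedness. Call the restrictions $A$ and $B$, so that $p'^*A=ap^*$ and $p^*B=\bar ap'^*$. The dual of the first equality is $A^\dagger\Nm_{p'}=\Nm_p\bar a$. Composing it with $p'^*$ we obtain $2A^\dagger=\Nm_pp^*B=2B$.
\end{proof}

Applying the lemma to $Y_0$ and $a=1+j$, we get a homomorphism
\[
\varphi=1+j:JC\to JC',\qquad\text{with}\qquad\varphi^\dagger=1+j^{-1}.
\]

\begin{prop}\label{prop:richelot}
The map $\varphi$ is an isogeny of degree $2^{g(C)}$, and $\varphi^\dagger\varphi=2$. Let $b\in Y/G_m$ be a branch point with inertia group $\langle\iota\rangle$. Then the fibre of $C$ over $b$ consists of two fixed points $W,W'$ of $\iota$, and $W-W'\in\ker\varphi$.
\end{prop}
\begin{proof}
We have $\varphi^\dagger\varphi=2+j(1+\iota)$, which equals 2 on $JC$. As $g(C)=g(C')$, this proves the first claim. The fibre of $Y_0$ over $b$ consists of four points $y,sy,jy,jsy$, all fixed by $\iota$. The orbits of $s$ on it are $\{y,sy\}$ and $\{jy,jsy\}$. Hence $W-W'$ pulls back to the divisor $D=y+sy-jy-jsy$, and $jD=-D$.
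\end{proof}

In particular, if $g(C)=2$ and there are two branch points with inertia group $\langle\iota\rangle$, then their fibres are two of the three pairs which describe $\ker\varphi$ in Lemma \ref{lem:pairs}.

We turn to the Prym varieties. For a positive integer $n$ prime to $m$, put
\[
a_n=(\xi^{n-1}+\xi^{n-3}+\cdots+\xi^{1-n})\,(\xi+j\xi^{-1}).
\]
The first factor is fixed by the bar involution, so $j\bar a_n=a_n$ and Lemma \ref{lem:inter} applies.

\begin{prop}\label{prop:units}
The elements $a_n$ and $\bar a_n$ restrict to isomorphisms $P\to P'$ and $P'\to P$ respectively. Moreover,
\[
a_n\pi^*=n\,\pi'^*\varphi\qquad\text{and}\qquad\bar a_n\pi'^*=n\,\pi^*\varphi^\dagger.
\]
\end{prop}
\begin{proof}
By Diagram \eqref{diag:tower}, the maps $\pi^*$ and $\pi'^*$ are restrictions of $q^*:JY_0\to JY$. The two formulas follow from $\xi q^*=q^*$ and $jq^*=q^*j$.

Let $N(t)=1+t+\cdots+t^{m-1}$. For a point $y\in Y$ with image $x\in X$, we have equalities of divisors
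\[
p^*\pi^*(\pi(x))=\sum_{g\in\langle\xi,s\rangle}gy=N(\xi)(y+sy)=N(\xi)\,p^*x.
\]
Thus $N(\xi)$ acts on $JX$ as $\pi^*\Nm_\pi$, and $P=(JX\cap\ker N(\xi))^0$. In the same way $P'=(JX'\cap\ker N(\xi))^0$. Since the group ring is commutative, $a_n(P)\subset P'$ and $\bar a_n(P')\subset P$.

Both Prym varieties lie in $Q=(\ker N(\xi)\cap\ker(1+\iota))^0\subset JY$, on which the ring
\[
R=\ZZ[\langle\rho\rangle]\big/\big(N(\xi),\,1+j^2\big)
\]
acts. It is enough to show that $a_n$ is a unit of $R$. Indeed, $\bar a_n$ is then a unit as well, so the maps $P\to P'$ and $P'\to P$ are both injective, and hence isomorphisms.

Put $\omega=\xi^2$. This is again a generator of $\langle\xi\rangle$, so $N(\omega)=0$ in $R$, and
\[
a_n=\xi^{-n}(1+\omega+\cdots+\omega^{n-1})(\omega+j).
\]
If $n'>0$ and $nn'\equiv1\pmod m$, then in $R$
\[
\Big(\sum_{k=0}^{n-1}\omega^k\Big)\Big(\sum_{k=0}^{n'-1}\omega^{nk}\Big)=\sum_{k=0}^{nn'-1}\omega^k=1.
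\]
Finally, $\omega+j$ divides $N(-j)-N(\omega)=N(-j)$. This element equals $1$ if $m\equiv1\pmod4$ and $-j$ if $m\equiv3\pmod4$, so $\omega+j$ is a unit too.
\end{proof}

\begin{thm}\label{thm:lift}
Let $Y$ be a dihedral covering of level $m$. Suppose that there exist $\beta\in\End(JC)$ and $u\in\ZZ$ such that
\[
\ker\beta=\ker\varphi\qquad\text{and}\qquad\beta-u\in m\End(JC).
\]
Then $JX\simeq JX'$.
\end{thm}
\begin{proof}
As the kernels agree, $\varphi=\psi_0\beta$ for an isomorphism $\psi_0:JC\to JC'$. The kernel of $\beta$ is a 2-group, so $\beta$ is injective on $JC[m]$, where it acts as $u$. Hence $u$ is prime to $m$, and we can choose $n>0$ with $nu\equiv1\pmod m$. Write $1-n\beta=m\gamma$ with $\gamma\in\End(JC)$, and put $\theta=\psi_0\gamma$. Then
\begin{equation}\label{eq:psi0}
\psi_0=n\varphi+m\theta.
\end{equation}
We define
\[
\psi=a_n+\pi'^*\,\theta\,\Nm_\pi\ :\ JX\longrightarrow JX'.
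\]
By Lemma \ref{lem:inter} we have $\psi^\dagger=\bar a_n+\pi^*\theta^\dagger\Nm_{\pi'}$. Proposition \ref{prop:units} and \eqref{eq:psi0} give
\[
\psi\pi^*=\pi'^*\psi_0,\qquad\psi^\dagger\pi'^*=\pi^*\psi_0^\dagger,\qquad
\psi|_P=a_n|_P,\qquad\psi^\dagger|_{P'}=\bar a_n|_{P'}.
\]
Therefore the following diagram commutes, the horizontal maps being the isogeny of Lemma \ref{lem:prym}.
\[
\xymatrix@R=.9cm@C=1.6cm{
JC\times P\ar[r]\ar[d]_{\psi_0^\dagger\psi_0\,\times\,\bar a_na_n} & JX\ar[d]^{\psi^\dagger\psi}\\
JC\times P\ar[r] & JX
}
\]
The left vertical map is an automorphism, so $\psi^\dagger\psi$ has degree 1. Thus $\psi$ is injective, and it is an isomorphism because $g(X)=g(X')$.
\end{proof}

Some hypothesis on $JC$ is needed here, as the next result shows.

\begin{prop}\label{prop:generic}
If $\End(JC)=\ZZ$, then $JX\not\simeq JX'$. In particular, $X\not\simeq X'$.
\end{prop}
\begin{proof}
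For an abelian variety $B$, let $\nu(B)$ be the rank of the reduction modulo 2 of the composition pairing
\[
\Hom(B,JC)\times\Hom(JC,B)\longrightarrow\End(JC)=\ZZ.
\]
This number is additive on products. It is also invariant under isogenies of odd degree, since such an isogeny has an inverse up to multiplication by an odd integer. Clearly $\nu(JC)=1$. The groups $\Hom(JC,JC')$ and $\Hom(JC',JC)$ have rank one. They are generated by $\varphi$ and $\varphi^\dagger$, because a proper multiple of an isogeny has degree at least $2^{2g(C)}$. As $\varphi^\dagger\varphi=2$, we get $\nu(JC')=0$. Now Lemma \ref{lem:prym} and Proposition \ref{prop:units} yield
\[
\nu(JX)=1+\nu(P)=1+\nu(P')=1+\nu(JX').\qedhere
\]
\end{proof}

\section{Dihedral coverings: Rational case}\label{sec:rational}

Let $F$ be a quadratic polynomial with distinct roots $b_1,b_2\neq\pm2$, and let $\zeta$ be a primitive $4m$-th root of unity. The group $G_m$ acts faithfully on the curve
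\[
Y:\quad y^2=z\,F(z^{2m}+z^{-2m})
\]
by $\rho(z,y)=(\zeta^2z,\zeta y)$ and $s(z,y)=(1/z,y/z)$. Here $\iota(z,y)=(z,-y)$, so $Y/\iota$ is rational and $Y$ is a dihedral covering of level $m$.

\begin{lem}\label{lem:equations}
The quotient curves have equations
\begin{align*}
X&:\ w^2=(x+2)\,F(T_{2m}(x)),\\
X'&:\ w^2=(x+2)\,F(-T_{2m}(x)),\\
C&:\ w^2=(t+2)\,F(t^2-2).
\end{align*}
The curves $X$ and $X'$ have genus $2m$, and $C$ has genus 2. The kernel of $\varphi$ corresponds to the pairs $\{\pm\sqrt{b_1+2}\}$, $\{\pm\sqrt{b_2+2}\}$, $\{-2,\infty\}$ on the $t$-line.
\end{lem}
\begin{proof}
The functions $x=z+z^{-1}$ and $w=y(1+z^{-1})$ generate the field of invariants of $s$, and they satisfy the first equation. Put $i=\zeta^m$, so that $js(z,y)=(-1/z,iy/z)$. In the coordinates $z'=-iz$ and $y'=\lambda y$, where $\lambda^2=-i$, the curve $Y$ is given by $y'^2=z'F(-z'^{2m}-z'^{-2m})$, and $js$ becomes $(z',y')\mapsto(1/z',y'/z')$. This gives the second equation.

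The invariants of $\xi$ are generated by $z_0=z^m$ and $y_0=yz^{(m-1)/2}$. They satisfy $y_0^2=z_0F(z_0^2+z_0^{-2})$, and $s(z_0,y_0)=(1/z_0,y_0/z_0)$. This gives the third equation, with $t=z_0+z_0^{-1}$.

The polynomial $T_{2m}(x)-b$ has simple roots for $b\neq\pm2$, and $T_{2m}(-2)=2$. So the right-hand sides are squarefree, of degrees $4m+1$, $4m+1$ and $5$. Lastly, $t^2-2=z^{2m}+z^{-2m}$ is a coordinate on $Y/G_m$, and the inertia group over $b_1$ and $b_2$ is $\langle\iota\rangle$. We conclude by Proposition \ref{prop:richelot}.
\end{proof}

We have to choose $F$ so that Theorem \ref{thm:lift} applies. The abelian surfaces which we use for this were considered by Howe \cite[Section 3]{H2}. Let $\vartheta:E^+\to E^-$ be an isogeny of degree 2 between elliptic curves, with $\ker\vartheta=\{0,e\}$ and $\ker\vartheta^\dagger=\{0,f\}$. There are two isomorphisms $E^+[2]\to E^-[2]$ which send $e$ to $f$. Their graphs are of the form
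\begin{align*}
\Gamma&=\{0,\ (e,f),\ (e_1,f_1),\ (e_1+e,f_1+f)\},\\
\Gamma'&=\{0,\ (e,f),\ (e_1+e,f_1),\ (e_1,f_1+f)\},
\end{align*}
where $\vartheta(e_1)=f$ and $\vartheta^\dagger(f_1)=e$. Twice the product polarisation descends to principal polarisations on $J=(E^+\times E^-)/\Gamma$ and on $J'=(E^+\times E^-)/\Gamma'$. Let $K_0\subset J[2]$ be the image of $E^+[2]\times E^-[2]$, which is an isotropic Klein subgroup, and let $\eta\in K_0$ be the image of $(e,0)$.

\begin{prop}\label{prop:beta}
Let $K\neq K_0$ be an isotropic Klein subgroup of $J[2]$ containing $\eta$, and let $m$ be admissible. Then there exist $\beta\in\End(J)$ and $u\in\ZZ$ with $\ker\beta=K$ and $\beta-u\in m\End(J)$.
\end{prop}
\begin{proof}
The ring of integer matrices with even lower left entry acts on $E^+\times E^-$ by
\[
\begin{pmatrix}a&b\\2c&d\end{pmatrix}(x,y)=(ax+b\,\vartheta^\dagger y,\ c\,\vartheta x+dy).
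\]
If such a matrix $M$ has determinant $\pm1$, then it acts as an automorphism, and $a,d$ are odd. It fixes $(e,f)$ and sends $(e_1,f_1)$ to $(e_1+be,f_1+cf)$. So $M$ preserves $\Gamma$ and $\Gamma'$ if $b+c$ is even, and exchanges them if $b+c$ is odd.

Consider next $S=\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$, that is, $S(x,y)=(\vartheta^\dagger y,\vartheta x)$. We have $S(\Gamma)=\{0,(e,f)\}=\Gamma\cap\Gamma'$, and $S$ multiplies the product polarisation by 2. Hence it induces isogenies $J\to J$ and $J\to J'$ which pull back the principal polarisation to twice the principal polarisation. Their kernels
\[
K_1=S^{-1}(\Gamma)/\Gamma\qquad\text{and}\qquad K_2=S^{-1}(\Gamma')/\Gamma
\]
are therefore isotropic Klein subgroups of $J[2]$. They are distinct, and they contain $\eta$ because $S(e,0)=0$. They differ from $K_0$ because $S(e_1,0)=(0,f)\notin\Gamma\cup\Gamma'$. Only three isotropic Klein subgroups contain $\eta$, so $K$ is $K_1$ or $K_2$.

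For every $M$ as above, $MS$ maps $\Gamma$ into itself. It induces an endomorphism $\beta$ of $J$ with kernel $S^{-1}(M^{-1}\Gamma)/\Gamma$. This kernel is $K_1$ if $b+c$ is even and $K_2$ if $b+c$ is odd.

Choose $u\in\ZZ$ and $\varepsilon=\pm1$ with $u^2\equiv2\varepsilon\pmod m$. Modulo $m$ the matrix $S$ is invertible, and $\det(uS^{-1})\equiv-\varepsilon$. Put $\delta=0$ if $K=K_1$ and $\delta=1$ if $K=K_2$. Since $\mathrm{SL}_2(\ZZ)\to\mathrm{SL}_2(\ZZ/4m\ZZ)$ is surjective, there is an integer matrix $M$ of determinant $-\varepsilon$ with
\[
M\equiv uS^{-1}\pmod m,\qquad M\equiv\begin{pmatrix}1&\delta\\0&-\varepsilon\end{pmatrix}\pmod4.
\]
By the second congruence $M$ lies in our ring and $\ker\beta=K$. By the first one, $MS$ acts as $u$ on the $m$-torsion of $E^+\times E^-$, which maps isomorphically onto $J[m]$. Thus $\beta-u$ vanishes on $J[m]$, so it is divisible by $m$.
\end{proof}

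\begin{thm}\label{thm:explicit}
For every admissible $m$, the curves $X_+$ and $X_-$ of Theorem \ref{thm:main} have genus $2m$ and are not isomorphic, while $JX_+\simeq JX_-$.
\end{thm}
\begin{proof}
Take $F(T)=(T-2\sqrt3)^2-4$, with roots $2\sqrt3\pm2$. By Lemma \ref{lem:equations} we have $X=X_+$ and $X'=X_-$. Writing $v=1+\sqrt3$, so that $v^2=4+2\sqrt3$ and $v^{-1}=(\sqrt3-1)/2$, we also have
\[
C:\quad w^2=(t+2)(t^2-v^2)(t^2-2\sqrt3).
\]
Put $r=\sqrt{2\sqrt3}$. The kernel of $\varphi$ corresponds to the pairs $\{\pm r\}$, $\{\pm v\}$, $\{-2,\infty\}$.

The coordinate $(t+v)/2$ takes the pairs
\begin{equation}\label{eq:biellpairs}
\{r,-r\},\qquad\{v,-2\},\qquad\{-v,\infty\}
\end{equation}
to $\{(v\pm r)/2\}$, $\{v,v^{-1}\}$ and $\{0,\infty\}$. As $v^2-r^2=4$, each of these consists of two mutually inverse points. So Lemma \ref{lem:biell} applies, with $z_1=v$, $z_2=v+v^{-1}$ and $z_3=\infty$. The affine map $z\mapsto v(z_2-z)$ sends $z_2,z_1,2,-2$ to $0,1,(v-1)^2,(v+1)^2$. Hence
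\[
E^+:\ y^2=x(x-1)(x-3),\qquad E^-:\ y^2=x(x-1)(x-7-4\sqrt3),
\]
and on both curves the class $(z_2)-(z_3)$ is the point $(0,0)$.

The quotient of $E^+$ by $(0,0)$ is $y^2=x(x^2+8x+4)$, and the dual isogeny again has kernel generated by $(0,0)$ \cite[Example III.4.5]{Si}. The ratio of the roots $-4-2\sqrt3$ and $-4+2\sqrt3$ is $7+4\sqrt3$, so a rescaling identifies this quotient with $E^-$. Therefore $JC$ is a surface $J$ as in Proposition \ref{prop:beta}. By Lemma \ref{lem:biell}, the subgroup $K_0$ corresponds to the pairs \eqref{eq:biellpairs} and $\eta$ to the pair $\{\pm r\}$. We see that $\ker\varphi$ contains $\eta$ and differs from $K_0$. Proposition \ref{prop:beta} and Theorem \ref{thm:lift} now give $JX_+\simeq JX_-$.

It remains to distinguish the curves. The polynomial $T_{2m}$ is even, satisfies $T_{2m}(2\cos\alpha)=2\cos2m\alpha$, and increases from $2$ to $\infty$ on $[2,\infty)$. So for real $b$ the equation $T_{2m}(x)=b$ has $2m$ real roots if $|b|<2$, two if $b>2$ and none if $b<-2$. For $X_+$ the relevant values of $b$ are $2\sqrt3-2\in(-2,2)$ and $2\sqrt3+2>2$. Counting also $-2$ and $\infty$, we find that $2m+4$ branch points of $X_+$ lie on the circle $\PP^1(\RR)$. For $X_-$ the values of $b$ have the opposite signs. Thus $2m+2$ of its branch points lie on $\PP^1(\RR)$ and the other $2m$ do not. Any other circle meets $\PP^1(\RR)$ in at most two points, so no circle contains more than $2m+2$ branch points of $X_-$. Since M\"obius transformations preserve circles, the two branch loci are not projectively equivalent, and $X_+\not\simeq X_-$.
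\end{proof}

\begin{rem}
The curves $X_+$ and $X_-$ are Galois conjugate. So the field of moduli of $X_+$ is $\QQ(\sqrt3)$, whereas the field of moduli of its unpolarised Jacobian is $\QQ$. For $m=3$ we get the two curves of genus 6
\[
y^2=(x+2)\big((x^6-6x^4+9x^2-2\mp2\sqrt3)^2-4\big).
\]
\end{rem}

\section{Dihedral coverings: Elliptic case}\label{sec:elliptic}

Let $\cT_m$ be the Hurwitz space of Galois coverings $Y\to\PP^1$ with group $G_m$ and six branch points, such that the inertia groups are conjugate to $\langle s\rangle$ over two of them, to $\langle js\rangle$ over two others, and equal to $\langle\iota\rangle$ over the last two. Coverings are taken up to automorphisms of $\PP^1$. This is an algebraic variety, possibly reducible (see \cite{RW}).

For such a covering the Hurwitz formula gives $g(Y)=4m+1$ and $g(Y/\iota)=1$. The involutions $s$ and $js$ have fixed points on $Y/\iota$, so both Klein quotients are rational and $Y$ is a dihedral covering of level $m$. By Lemma \ref{lem:basic}, applied to $Y$ and to $Y_0$, the curves $X$ and $X'$ are hyperelliptic of genus $2m$ and $C$ has genus 2. By Proposition \ref{prop:richelot}, $\ker\varphi$ is an isotropic Klein subgroup of $JC[2]$. Let $\cR$ be the moduli space of pairs $(C,K)$, where $K\subset JC[2]$ is an isotropic Klein subgroup. We obtain a morphism
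\[
\cT_m\longrightarrow\cR,\qquad Y\mapsto(C,\ker\varphi).
\]

\begin{prop}\label{prop:dominant}
There is a dense open subset $\cU\subset\cM_2$ with the following properties.
\begin{enumerate}
\item Every $(C,K)\in\cR$ with $C\in\cU$ is the image of some $Y\in\cT_m$.
\item If $Y\in\cT_m$ and $C\in\cU$, then $X\not\simeq X'$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:pairs}, the subgroup $K$ divides the branch points of $C$ into three pairs. There is a unique involution of $\PP^1$ exchanging the two points in each of the first two pairs, and we choose a coordinate in which it is $t\mapsto-t$. Let $\{t_1,t_2\}$ be the third pair. For a general 6-tuple of points, $\pm t_1,\pm t_2$ are four distinct points. Let $\cU$ be a dense open set of curves for which this holds for every ordering of the branch points. For $C\in\cU$ we can then write
\[
C:\ y^2=f(t)h(t),\qquad f(t)=(t-t_1)(t-t_2),\quad h(t)=(t^2-c_1)(t^2-c_2).
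\]

Let $Y_0$ be the Klein covering of the $t$-line given by
\[
y^2=f(t)h(t),\qquad y'^2=f(-t)h(t).
\]
The group $G_1$ acts on it by $s(t,y,y')=(t,y,-y')$ and $j(t,y,y')=(-t,y',-y)$. We have $Y_0/s=C$, and $t^2$ is a coordinate on $Y_0/G_1$. The branch points are $t_1^2,t_2^2$ with inertia conjugate to $\langle s\rangle$, then $0,\infty$ with inertia conjugate to $\langle js\rangle$, and $c_1,c_2$ with inertia $\langle\iota\rangle$. So $Y_0\in\cT_1$, and $\ker\varphi=K$ by Proposition \ref{prop:richelot}.

The curve $E=Y_0/j$ is the double covering of $Y_0/G_1$ branched at $t_1^2,t_2^2,0,\infty$. Take a ramification point as its origin, and choose an isogeny $\widetilde E\to E$ with cyclic kernel of order $m$. Then $\widetilde E\to E/\{\pm1\}=Y_0/G_1$ is Galois, with dihedral group of order $2m$. The curve
\[
Y=Y_0\times_E\widetilde E
\]
is connected, because $4$ and $m$ are coprime. It is Galois over $Y_0/G_1$, and its group is the fibre product of the two dihedral groups over $\ZZ/2\ZZ$, which is $G_m$. The covering $Y\to Y/\xi=Y_0$ is \'etale, and the conjugacy class of an involution of $G_m$ is determined by its image in $G_1$. Hence $Y\in\cT_m$, which proves (1).

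The coverings with $X\simeq X'$ form a closed subset of $\cT_m$. Its image in $\cM_2$ is constructible, and by Proposition \ref{prop:generic} it contains no curve with $\End(JC)=\ZZ$. A very general curve has this property, so the image is not dense. We obtain (2) by removing its closure from $\cU$.
\end{proof}

\begin{lem}\label{lem:rm}
Let $m$ be admissible. There are infinitely many positive non-square integers $d$ for which $u^2-m^2d=\pm2$ has a solution $u\in\ZZ$. For such $d$ and $u$, let $C$ be a genus 2 curve with an endomorphism $\sqrt d=\sqrt d^{\,\dagger}$ of $JC$. Then the kernel of $\beta=u+m\sqrt d$ is an isotropic Klein subgroup of $JC[2]$.
\end{lem}
\begin{proof}
Let $\varepsilon=\pm1$ be such that $2\varepsilon$ is a square modulo $m$. By Hensel's lemma there are arbitrarily large $u$ with $u^2\equiv2\varepsilon\pmod{m^2}$. The integer $d=(u^2-2\varepsilon)/m^2$ is congruent to 2 or 3 modulo 4, so it is not a square.

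Put $\beta'=u-m\sqrt d$. Since $H_1(C,\QQ)$ has dimension 2 over $\QQ(\sqrt d)$, both $\beta$ and $\beta'$ have degree 4. From $\beta\beta'=2\varepsilon$ we see that their kernels lie in $JC[2]$ and that $\ker\beta=\beta'(JC[2])$. The endomorphism $\beta'^2=2(u^2-\varepsilon-um\sqrt d)$ vanishes on $JC[2]$. So the Weil pairing satisfies $e_2(\beta'x,\beta'y)=e_2(x,\beta'^2y)=1$ for all $x,y\in JC[2]$.
\end{proof}

\begin{thm}\label{thm:families}
Let $m$ be admissible and let $d$ be as in Lemma \ref{lem:rm}. Every curve $C\in H_{4d}\cap\cU$ has a covering $X\to C$ of degree $m$ with $X\in\cS_{2m}$. Consequently, $\cS_{2m}$ contains two-dimensional algebraic families, and its Zariski closure has dimension at least 3.
\end{thm}
\begin{proof}
Take $\beta=u+m\sqrt d$. By Lemma \ref{lem:rm} and Proposition \ref{prop:dominant} there is a covering $Y\in\cT_m$ lying over $(C,\ker\beta)$. For every such $Y$ we have $X\not\simeq X'$ by Proposition \ref{prop:dominant}, and $JX\simeq JX'$ by Theorem \ref{thm:lift}. This is the first statement.

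Let $\cH_d$ be the open part of the Hilbert modular surface which parametrises the pairs $(C,\sqrt d)$ with $C\in H_{4d}\cap\cU$. It maps to $\cR$ by $(C,\sqrt d)\mapsto(C,\ker\beta)$. Let $Z_d\subset\cT_m$ be the preimage of the image of this map. Then $Z_d$ is constructible, it maps onto $H_{4d}\cap\cU$, and $X\in\cS_{2m}$ for all $Y\in Z_d$.

By the theorem of de Franchis, a curve covers only finitely many curves of genus 2. So the map $Y\mapsto C$ takes finitely many values on each fibre of the map $Y\mapsto X$. It follows that for any constructible $Z\subset\cT_m$ the image of $Z$ in $\cM_{2m}$ has dimension at least that of its image in $\cM_2$.

The Humbert surfaces are pairwise distinct, so all but finitely many of them meet $\cU$. For each of the infinitely many remaining values of $d$, the image of $Z_d$ is a constructible subset of $\cS_{2m}$ of dimension at least 2. Finally, the union of the surfaces $H_{4d}\cap\cU$ for these $d$ is Zariski dense in $\cM_2$. Hence the closure of $\bigcup_dZ_d$ dominates $\cM_2$. Its image in $\cM_{2m}$ has dimension at least 3 and lies in the closure of $\cS_{2m}$.
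\end{proof}

\begin{rem}
A restriction on $m$ is inherent in the method. If $g(C)=2$ and $\beta$ is as in Theorem \ref{thm:lift}, then the determinant of $\beta$ on $JC[m]$ gives $u^4\equiv4\pmod m$. This congruence has no solution when $m$ has a prime factor congruent to 5 modulo 8. Note also that for $m>1$ all our Jacobians contain an abelian surface, so the construction says nothing about hyperelliptic curves with simple Jacobians.
\end{rem}

\end{document}
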